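\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wangle}{\tilde{\angle}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\vol}{\mathcal H^n}
\newcommand{\e}{\epsilon}

\title[Obtuse constants and volume]{Obtuse constants and volume of Alexandrov spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Mitsuishi and Yamaguchi which bound the obtuse constant of an Alexandrov space from both sides in terms of its normalized volume. The lower bound uses only triangle comparison and Bishop's inequality, and comes with an explicit constant. The upper bound is reduced to the rank of a Gram matrix. The same two arguments cover the noncompact case.
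\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the relation, found by Mitsuishi and Yamaguchi \cite{MY}, between the obtuse constant and the volume of a space with a lower curvature bound.

The subject begins with Cheeger's lower bound for the length of closed geodesics in a noncollapsed manifold \cite{Ch}. Grove and Petersen \cite{GP} showed that, in such a manifold, two nearby points cannot be almost critical for each other. For Alexandrov spaces see \cite{PP}. Thus some geodesic leaves one of the two points at a definitely obtuse angle to all geodesics going to the other. The point of \cite{MY} is that this geodesic can be taken long, and that this property in turn prevents collapse.

We recall the definitions. Let $M$ be a complete $n$-dimensional Alexandrov space, $n\ge1$. Write $\Uparrow_p^q$ for the set of initial directions of minimal geodesics from $p$ to $q$, and $\uparrow_p^q$ for an element of this set. For $r>0$ and $p\ne q$, put
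\begin{gather*}
\ob_r(p;q):=\sup\bigl\{\angle(\Uparrow_p^q,u)-\pi/2 \bigm| u\in\,\Uparrow_p^x,\ |p,x|\ge r\bigr\},\\
\ob_r(p,q):=\max\{\ob_r(p;q),\ob_r(q;p)\},\qquad
\ob_r(M):=\liminf_{|p,q|\to0}\ob_r(p,q).
\end{gather*}
Suppose first that $M$ is compact, with diameter $d$ and radius $R=\min_p\max_x|p,x|$, so that $d/2\le R\le d$. Its {\it obtuse constants} and its {\it normalized volume} are
\[
\ob(p,q):=\ob_{R/2}(p,q),\quad \ob(M):=\ob_{R/2}(M),\quad \tilde v(M):=\vol(M)/d^n.
\]
Let $\mathcal A(n,D)$ be the class of such spaces with curvature $\ge-1$ and $d\le D$. Let $\mathcal A(n,D,v)$ consist of its members with $\vol(M)\ge v>0$. The four statements below are Theorems 1.1, 1.2, Corollary 1.3 and Theorem 1.4 of \cite{MY}, in the numbering of the arXiv version.

\begin{theorem}\label{thm:lower}
There are $\e,\delta>0$, depending only on $n,D,v$, such that every $M\in\mathcal A(n,D,v)$ satisfies $\ob(M)>\e$, and $\ob(p,q)>\e$ whenever $0<|p,q|<\delta$.
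\end{theorem}

We obtain this from an explicit inequality. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, and let $\lambda(t):=t/\sinh t$, $\lambda(0):=1$. If $M$ is compact with curvature $\ge-k^2$, where $k\ge 0$, and $0<|p,q|<d/8$, then
\begin{equation}\label{eq:explicit}
\ob(p,q)\ \ge\ \frac{\lambda(kd)^{3n}}{2^{4n+1}\omega_n}\,\tilde v(M)-(kd+4)\frac{|p,q|}{d}.
\end{equation}
In the opposite direction we have the following.

\begin{theorem}\label{thm:upper}
For each $n$ and $D$ there is a continuous increasing function $C_{n,D}$ on $[0,\infty)$, vanishing only at $0$, such that $\ob(M)<C_{n,D}(\tilde v(M))$ on $\mathcal A(n,D)$.
\end{theorem}

\begin{corollary}\label{cor:nonneg}
If $M$ is compact and has nonnegative curvature, then
\[
\frac{\tilde v(M)}{2^{4n+1}\omega_n}\le\ob(M)\le C_{n,1}(\tilde v(M)).
\]
\end{corollary}

Now let $M$ be noncompact with nonnegative curvature. Its {\it obtuse constants from infinity} and its {\it volume growth rate} are
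\begin{gather*}
\ob_\infty(p,q):=\lim_{r\to\infty}\ob_r(p,q),\qquad
\ob_\infty(M):=\liminf_{|p,q|\to0}\ob_\infty(p,q),\\
v_\infty(M):=\lim_{L\to\infty}\vol(B(p,L))/L^n.
\end{gather*}

\begin{theorem}\label{thm:noncpt}
There is a continuous increasing function $C_n$ with $C_n(0)=0$ such that, for every such $M$,
\[
\frac{v_\infty(M)}{2^{n+1}\omega_n}\le\inf_{p\ne q}\ob_\infty(p,q)\le\ob_\infty(M)\le C_n(v_\infty(M)).
\]
Hence $\ob_\infty(M)$ vanishes exactly when $v_\infty(M)$ does.
\end{theorem}

In \cite{MY}, the lower bound uses the gradient exponential map, integration over the tangent cone, and a relative volume comparison for neighborhoods of the closed set $\Uparrow_p^q$ in the space of directions. We replace all three by a count of disjoint sets in $M$. Contracting the distant points toward $p$ puts them in a thin annulus around the single point $q$. Contracting the result toward $q$ by different amounts gives many disjoint copies in one small ball. The upper bound in \cite{MY} uses Yamaguchi's Lipschitz submersion theorem \cite{Y} and the coarea formula. We use neither. Instead we find $n$ long geodesics from one point with uniformly independent directions, and check that they stay independent in a limit.

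Several ingredients are older. The angle estimate \eqref{eq:band} is also the first step in \cite{MY}, and follows the pattern of \cite{Ch,GP}. Contraction along geodesics is a standard device, see \cite[Lemma 10.6.2]{BBI}, and our count is in the spirit of the comparison of annuli in \cite[Lemma 8.2]{BGP}. Li and Rong \cite{LR} gave explicit estimates, linear in the volume, for the related problem of short loops. Lemma \ref{lem:angle} is a familiar fact from the theory of strainers \cite{BGP}; the same phenomenon underlies the horizontal directions of \cite{Y}.

Section \ref{sec:prelim} lists the standard facts that we use. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, Theorem \ref{thm:upper} and Corollary \ref{cor:nonneg} in Section \ref{sec:upper}, and Theorem \ref{thm:noncpt} in Section \ref{sec:noncpt}. We do not discuss the rigidity results of \cite{MY}.

\section{Preliminaries}\label{sec:prelim}

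Throughout, $M$ is a complete $n$-dimensional Alexandrov space with curvature $\ge-k^2$, $k\ge0$. Geodesics are minimal and have unit speed, and balls $B(p,r)$ are closed. Comparison angles $\wangle$ are taken in the plane $\mathbb M$ of curvature $-k^2$; for $k=0$, formulas containing $k$ are read as limits. The Hausdorff measure $\vol$ is regarded as an outer measure, so no set needs to be measurable.

\subsection{Basics of Alexandrov spaces}
The following facts can be found in \cite{BGP} and \cite[Chapter 10]{BBI}. The lower bounds use only (A) and (B).

\begin{enumerate}
\item[(A)] {\it Triangle comparison.} The angle $\wangle qpx$ does not decrease when $q$ or $x$ moves toward $p$ along a geodesic. It is at most the angle between any two geodesics $pq$ and $px$.
\item[(B)] {\it Bishop's inequality.} A ball in $M$ has at most the volume of a ball of the same radius in the simply connected $n$-dimensional space form of curvature $-k^2$. In particular,
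\[
\vol(B(p,r))\le\omega_n\,(r/\lambda(kr))^n.
\]
\item[(C)] Geodesics do not branch, adjacent angles add up to $\pi$, and the three angles formed by three geodesics from one point add up to at most $2\pi$.
\item[(D)] Directions of geodesics are dense in the space of directions $\Sigma_p$. A point $p$ is {\it regular} if $\Sigma_p$ is isometric to the unit sphere of $\mathbb R^n$. Regular points are dense; see also \cite{OS}.
\item[(E)] Any sequence $(M_i,z_i)$ of such spaces, with $n$ and $k$ fixed, subconverges in the pointed Gromov--Hausdorff sense to an Alexandrov space $X$ with curvature $\ge-k^2$ and $\dim X\le n$. If $\vol(B(z_i,1))\to0$, then $\dim X<n$.
\end{enumerate}

If geodesics $\gamma_i,\sigma_i$ with a common initial point converge to nonconstant geodesics $\gamma,\sigma$, in a fixed space or along a sequence as in (E), then
\begin{equation}\label{eq:lsc}
\liminf_{i\to\infty}\angle(\gamma_i,\sigma_i)\ge\angle(\gamma,\sigma).
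\end{equation}
Indeed, by (A) the left side is at least $\wangle\gamma(t)\gamma(0)\sigma(t)$ for every small $t>0$.

\subsection{Contractions along geodesics}
Fix $a\in M$ and choose a geodesic $ax$ for each $x\in M$. For $0<t\le1$, let $h_{a,t}(x)$ be the point of $ax$ at distance $t|a,x|$ from $a$.

\begin{lemma}\label{lem:contract}
If $E\subset B(a,L)$, then $\vol(h_{a,t}(E))\ge(\lambda(kL)\,t)^n\,\vol(E)$.
\end{lemma}

\begin{proof}
In polar coordinates on $\mathbb M$, consider the map $(\rho,\theta)\mapsto(\rho/t,\theta)$ on the convex disk $\rho\le tL$. It stretches radial vectors by $1/t$, and tangential vectors by
\[
\frac{\sinh(k\rho/t)}{\sinh(k\rho)}\le\frac{\sinh(k\rho/t)}{k\rho}\le\frac1{\lambda(kL)\,t}.
\]
So it is $(\lambda(kL)t)^{-1}$-Lipschitz. By (A), the inverse of $h_{a,t}|_E$ exists and has the same Lipschitz constant.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

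All our lower bounds come from the next estimate.

\begin{proposition}\label{prop:lower}
Let $\delta=|p,q|>0$ and $r>0$. For every nonempty set $E\subset B(p,L)\setminus B(p,r+\delta)$, we have
\[
\ob_r(p,q)+\Bigl(k+\frac1r\Bigr)\delta\ \ge\ \frac{\lambda(kL)^{2n}}{2^{n+1}\omega_n}\cdot\frac{\vol(E)}{L^n}.
\]
\end{proposition}

\begin{proof}
Put $\eta=(k+1/r)\delta$, $\e=\ob_r(p,q)+\eta$ and $\lambda=\lambda(kL)$.

Let $x\in E$. In the comparison triangle of $p,q,x$, the side $\tilde p\tilde q$ stays at distance $>r$ from $\tilde x$. Along this side, the angle with the direction to $\tilde x$ therefore changes at rate at most $k\coth(kr)\le k+1/r$. Hence $\wangle qpx+\wangle pqx\ge\pi-\eta$. Also $\wangle pqx\le\pi/2+\e-\eta$ by (A). Thus, for every $y\ne p$ on a geodesic $px$,
\begin{equation}\label{eq:band}
\frac\pi2-\e\le\wangle qpx\le\wangle qpy\le\angle(\Uparrow_p^q,\uparrow_p^x)\le\frac\pi2+\e-\eta .
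\end{equation}
In particular $\e>0$.

We first contract toward $p$. For small $s>0$, let $S=h_{p,s/L}(E)\subset B(p,s)$. For $y\in S$, Taylor's formula in $\mathbb M$ gives
\[
|q,y|=\delta-|p,y|\cos\wangle qpy+O(s^2),
\]
where the implied constant depends only on $k$ and $\delta$. By \eqref{eq:band}, the cosine has absolute value at most $\sin\min\{\e,\pi/2\}<\e$. So, once $s$ is small enough,
\begin{equation}\label{eq:thin}
\bigl||q,y|-\delta\bigr|<\e s\qquad\text{for all }y\in S.
\end{equation}

Next we contract toward $q$. For each integer $j$ with $0\le j\le1/(2\e)$, let
\[
t_j=1-2j\e s/\delta\in[1-s/\delta,\,1],\qquad S_j=h_{q,t_j}(S).
\]
By \eqref{eq:thin}, the distance from $q$ to any point of $S_j$ differs from $\delta-2j\e s$ by less than $\e s$. So the sets $S_j$, of which there are more than $1/(2\e)$, lie in pairwise disjoint open annuli. Since $h_{q,t_j}$ moves points of $S$ by at most $(s/\delta)(\delta+s)$, every $S_j$ lies in $B(p,2s+s^2/\delta)$. Moreover $S\subset B(q,L)$ when $s\le r$. Applying Lemma \ref{lem:contract} to both contractions, and then (B), we get
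\[
\frac1{2\e}\,\lambda^{2n}\Bigl(1-\frac s\delta\Bigr)^n\Bigl(\frac sL\Bigr)^n\vol(E)
\le\sum_j\vol(S_j)\le\omega_n(2s)^n(1+o(1)).
\]
Divide by $s^n$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:explicit} and Theorem \ref{thm:lower}]
Let $0<|p,q|<d/8$. Choose $z$ with $|p,z|\ge R$, and let $E=B(z,d/8)$. Since $R\ge d/2$, every $x\in E$ satisfies $|p,x|\ge R/2+d/8>R/2+|p,q|$. Since $h_{z,1/8}(M)\subset E$, Lemma \ref{lem:contract} gives $\vol(E)\ge(\lambda(kd)/8)^n\vol(M)$. Proposition \ref{prop:lower}, with $r=R/2\ge d/4$ and $L=d$, now yields \eqref{eq:explicit}.

If $M\in\mathcal A(n,D,v)$, then $d\ge d_0:=\lambda(D)(v/\omega_n)^{1/n}$ by (B). Set
\[
\e=\frac{\lambda(D)^{3n}\,v}{2^{4n+3}\omega_nD^n},\qquad
\delta=d_0\min\Bigl\{\frac18,\frac{\e}{D+4}\Bigr\}.
\]
For $0<|p,q|<\delta$, inequality \eqref{eq:explicit} with $k=1$ gives $\ob(p,q)>3\e$. Hence also $\ob(M)\ge3\e>\e$.
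\end{proof}

\begin{remark}
The proof needs only one geodesic from $p$, and one from $q$, to each $x\in E$, and these may be prescribed. So the results hold however the direction $\uparrow_p^x$ is selected in the definition of the obtuse constant.
\end{remark}

\begin{remark}
For $n\ge2$, the linear dependence on $\tilde v(M)$ in \eqref{eq:explicit} is optimal. Let $M_t$ be the product of a fixed flat $(n-1)$-torus and a circle of small length $t$. Then $\tilde v(M_t)$ is comparable to $t$. The unit tangent of a geodesic of length $\ge R/2$ has circle component at most $t/R$. Taking $p,q$ on one circle, we get $\sin\ob(M_t)\le t/R$.
\end{remark}

\section{Collapsing case}\label{sec:upper}

We regard directions at a regular point as unit vectors. A positive obtuse constant keeps the directions of long geodesics from all lying near one hyperplane.

\begin{lemma}\label{lem:span}
Let $0<\alpha<\ob_1(M)$, let $p$ be regular, and let $\xi\in\Sigma_p$. Then some geodesic of length $1$ from $p$ has a direction $u$ with $|\langle u,\xi\rangle|\ge\sin\alpha$.
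\end{lemma}

\begin{proof}
Fix $\beta$ with $\alpha<\beta<\ob_1(M)$, and a geodesic $\gamma$ from $p$ whose direction $\zeta$ is within $\beta-\alpha$ of $\xi$. It suffices to find $u$ with $|\angle(u,\zeta)-\pi/2|\ge\beta$.

Let $q_j=\gamma(1/j)$. Then $\ob_1(p,q_j)>\beta$ for large $j$. If $\ob_1(p;q_j)>\beta$ for some $j$, we are done, since $\zeta\in\,\Uparrow_p^{q_j}$. Otherwise, for all large $j$, some geodesic $\sigma_j$ of length $1$ from $q_j$ makes an angle $>\pi/2+\beta$ with the backward part of $\gamma$. It then makes an angle $<\pi/2-\beta$ with the forward part. A subsequence of $\sigma_j$ converges to a geodesic from $p$, whose direction $u$ satisfies $\angle(u,\zeta)\le\pi/2-\beta$ by \eqref{eq:lsc}.
\end{proof}

\begin{lemma}\label{lem:angle}
In the situation of \eqref{eq:lsc}, suppose that $o=\gamma(0)$ is a regular point of the limit space. Then $\angle(\gamma_i,\sigma_i)\to\angle(\gamma,\sigma)$.
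\end{lemma}

\begin{proof}
Let $\tau$ be any geodesic from $o$. After shortening, it is the only geodesic between its ends, so it is a limit of geodesics $\tau_i$ from $\gamma_i(0)$. By (C) and \eqref{eq:lsc},
\[
\limsup_{i\to\infty}\angle(\gamma_i,\sigma_i)\le2\pi-\angle(\gamma,\tau)-\angle(\sigma,\tau).
\]
Let the direction of $\tau$ tend to the antipode of the direction of $\gamma$ in the sphere $\Sigma_o$. The right side tends to $\angle(\gamma,\sigma)$. Together with \eqref{eq:lsc}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\alpha>0$ there is $\nu=\nu(n,k,\alpha)>0$ such that $\ob_1(M)>\alpha$ implies $\vol(B(z,1))\ge\nu$ for all $z\in M$.
\end{proposition}

\begin{proof}
Otherwise (E) gives spaces $(M_i,z_i)$ with $\ob_1(M_i)>\alpha$ converging to a space $X$ of dimension $m<n$. Each $M_i$ has diameter at least $1$, so $X$ is not a point. By (D), choose a regular point $o\in X$ and regular points $p_i\in M_i$ with $p_i\to o$.

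Apply Lemma \ref{lem:span} at $p_i$ a total of $n$ times, each time with $\xi$ orthogonal to the directions already found. We get $n$ geodesics of length $1$ from $p_i$, whose directions $u_i^1,\dots,u_i^n\in\mathbb R^n$ each lie at distance $\ge\sin\alpha$ from the span of the preceding ones. Therefore
\[
\det\bigl(\langle u_i^a,u_i^b\rangle\bigr)_{a,b=1}^n\ge(\sin\alpha)^{2n}.
\]
Along a subsequence these geodesics converge to geodesics from $o$, with directions $u^1,\dots,u^n\in\mathbb R^m$. By Lemma \ref{lem:angle} the Gram matrices converge. So $u^1,\dots,u^n$ are linearly independent, contradicting $m<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:nonneg}]
Let $M\in\mathcal A(n,D)$ and $\ob(M)>\alpha>0$. Multiply the metric by $2/R$. The new space has curvature $\ge-D^2$ and $\ob_1>\alpha$. Since $R/2\ge d/4$, Proposition \ref{prop:upper} gives $\tilde v(M)\ge4^{-n}\nu(n,D,\alpha)$. Hence the bounded nondecreasing function
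\[
\phi(t):=\sup\bigl(\{0\}\cup\{\ob(M)\mid M\in\mathcal A(n,D),\ \tilde v(M)\le t\}\bigr)
\]
tends to $0$ as $t\to0$. The function
\begin{equation}\label{eq:smooth}
C_{n,D}(t):=t+\int_1^2\phi(ts)\,ds
\end{equation}
is continuous and increasing, vanishes at $0$, and exceeds $\phi(t)$ for $t>0$. This proves the theorem.

For the corollary, use \eqref{eq:explicit} with $k=0$, and apply the theorem after rescaling to diameter one.
\end{proof}

\section{Volume growth and obtuse constant from infinity}\label{sec:noncpt}

Here $M$ is noncompact and $k=0$.

\begin{proof}[Proof of Theorem \ref{thm:noncpt}]
Fix $p\ne q$ and $r>0$. Apply Proposition \ref{prop:lower} to $E=B(p,L)\setminus B(p,r+|p,q|)$ and let $L\to\infty$. We get
\[
\ob_r(p,q)+\frac{|p,q|}{r}\ge\frac{v_\infty(M)}{2^{n+1}\omega_n}.
\]
Letting $r\to\infty$ gives the first inequality. The second is immediate.

For the third, suppose that $\ob_\infty(M)>\alpha>0$. Since $\ob_r(p,q)$ is nonincreasing in $r$, we have $\ob_r(M)>\alpha$ for every $r$. Proposition \ref{prop:upper}, applied to $r^{-1}M$, gives $\vol(B(p,r))\ge\nu(n,0,\alpha)\,r^n$. Thus $v_\infty(M)\ge\nu(n,0,\alpha)$. Define $\phi$ as before, now over all noncompact $n$-dimensional spaces of nonnegative curvature, with $\ob_\infty$ and $v_\infty$ in place of $\ob$ and $\tilde v$. Then $\phi(t)\to\phi(0)=0$ as $t\to0$, and the right side of \eqref{eq:smooth} is the required function $C_n$.
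\end{proof}

\end{document}
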